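\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}

\title{Liftings and stresses for periodic frameworks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borcea and Streinu proved that the periodic stresses of a planar non-crossing periodic framework are those induced by periodic polyhedral liftings. We prove this equivalence for all periodic frameworks in $\R^d$, for every $d\ge2$ other than $4$. A lifting is a single continuous piecewise linear function, and the force in a bar is the signed volume of the reciprocal cell, as in the rule of Rankine and Maxwell. We also obtain liftings for all equilibrium stresses of finite frameworks in these dimensions. In dimension four we prove that the periodic stresses are the finite sums of stresses induced by periodic liftings.
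\end{abstract}

\section{Introduction}

Maxwell \cite{M} related the equilibrium stresses of a planar framework to polyhedral surfaces which project onto it. For infinite periodic frameworks, the corresponding result is due to Borcea and Streinu.

\medskip\noindent
{\bf Planar periodic theorem \cite{BS}.} {\em Consider a connected non-crossing periodic framework in $\R^2$ whose faces are simple polygons. Its periodic stresses correspond bijectively to its periodic liftings, taken modulo constants.}

\medskip\noindent
Both sides of this correspondence make sense in any dimension. Periodic stresses are the dependencies among the rows of the periodic rigidity matrix \cite{BS10}. A continuous piecewise linear function $h:\R^d\to\R$, called a {\em lifting}, induces a stress by a rule going back to Rankine \cite{R} and Maxwell. The gradients of $h$ on the cells around an edge span a reciprocal cell orthogonal to that edge, and the force in the edge is the signed $(d-1)$-volume of this cell. For $d\ge3$ the rule is not linear in $h$, so it is not even clear that a sum of two induced stresses is induced.

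\paragraph{Our results.}
We say that $h$ induces a given stress $s$ when the rule returns the forces of $s$ along the bars of the framework and returns zero on all other edges of $h$.

\medskip\noindent
{\bf Main Theorem.} {\em Let $(G,\Gamma,p,\pi)$ be a periodic framework in $\R^d$, $d\ge 2$, and let $s$ be a $\Gamma$-invariant equilibrium stress.
\begin{itemize}
\item[(a)] For $d\ne4$, the stress $s$ is periodic if and only if it is induced by a periodic lifting.
\item[(b)] For $d=4$, it is periodic if and only if it is a finite sum of stresses induced by periodic liftings.
\end{itemize}
For $d=2$, the lifting is affine on each face and is unique up to a constant.}

\medskip\noindent
No assumption is made on crossings, connectivity, faces or genericity, and the period lattice is not relaxed. For $d\ge3$ the lifting has auxiliary edges carrying no force. These cannot be avoided, as we show in Section~\ref{sec:main}. We do not know whether one lifting suffices when $d=4$.

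The proof also applies without periodicity.

\begin{cor}\label{cor:finite}
For $d=3$ and for $d\ge5$, every equilibrium stress of a finite framework in $\R^d$ is induced by a lifting with finitely many affine pieces. For $d\ge5$ the lifting can be chosen with compact support.
\end{cor}

\paragraph{Liftings beyond the plane.}
Rybnikov \cite{Ry} matched liftings in $\R^d$ with stresses on cells of codimension one. The closest work on bars is that of Erdahl, Rybnikov and Ryshkov \cite{ERR}. They construct the polynomial map from liftings to stresses on edges and observe that, on a fixed complex, it need not be onto. They also record an informal conjecture of Baracs and Whiteley, that self-stresses in space correspond to projections of four-dimensional polyhedra. Corollary~\ref{cor:finite} gives such a converse when subdivision and unbounded cells are allowed.

The converses known to us change the notion of lifting. Karpenkov, Mohammadi, M\"uller and Schulze \cite{KMMS} attach differential forms to homotopy classes in the complement of the framework. McRobie \cite{Mc} represents all stresses of a spatial frame by dual loops. For frameworks in two dimensions, Erickson and Lin \cite{EL} treat positive stresses on flat tori, and Cooperband, Schulze and Smith \cite{CSS} treat bending moments and surfaces of any genus.

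\paragraph{Methods.}
The stress induced by $h$ depends linearly on the function $h^{d-1}$. Every periodic stress comes from a periodic piecewise polynomial of degree $d-1$, so the problem is to extract a root of that polynomial, modulo terms inducing no stress.

For $d=3$ we extract a square root by folding and coning. The coning step adapts the proof of Brehm's extension theorem \cite{Br}; see also \cite{PY}. For $d\ge5$ we split the stress into pieces which have explicit liftings, and we make the supports of these liftings disjoint by general position. The pieces are modelled on the coning of a tensegrity by bars of zero force, as used in graphic statics \cite{Mc}.

\paragraph{Organization.}
Section~\ref{sec:lift} sets up the calculus of liftings. Section~\ref{sec:periodic} reduces periodic stresses to finite planar ones. Sections~\ref{sec:roots} and \ref{sec:high} contain the two constructions, and Section~\ref{sec:main} completes the proof.

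\section{Liftings and their stresses}\label{sec:lift}

The product used here is the corner locus of tropical geometry \cite{AR}, in the Euclidean form of \cite{BBS}. Its extension to piecewise polynomials is also known \cite{KP,E}. We include the short proofs.

\paragraph{Cycles.}
Triangulations of $\R^d$ are locally finite and have straight simplices. A function is {\em PL} if it is continuous and affine on the simplices of some triangulation. We write $f_+=\max(f,0)$.

For a facet $\tau$ of a simplex $\sigma$, let $n_{\sigma\tau}$ be the unit vector parallel to $\sigma$, orthogonal to $\tau$ and pointing into $\sigma$. A {\em $j$-cycle} $X$ assigns real weights to the $j$-simplices of a triangulation so that
$$\sum_{\sigma\supset\tau}X(\sigma)\,n_{\sigma\tau}=0$$
for every $(j-1)$-simplex $\tau$. Cycles which agree after subdivision are identified. A flat $F$ with weight one is a cycle $\one_F$.

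An equilibrium stress $(s_e)$ defines a $1$-cycle with weight $s_e|e|$ on the edge $e$. Crossing points become vertices, and forces along overlapping edges are added. We compare stresses as $1$-cycles.

\paragraph{Products.}
For a PL function $h$ and a $j$-cycle $X$, take a common triangulation and put
\begin{equation}\label{eq:prod}
(h\cdot X)(\tau)=\sum_{\sigma\supset\tau}X(\sigma)\,\partial_{n_{\sigma\tau}}(h|_\sigma).
\end{equation}
This operation is local, bilinear and compatible with subdivision. It depends only on the restriction of $h$ to the support of $X$, and it gives zero when $h$ is affine.

\begin{lem}\label{lem:calc}
The weights $h\cdot X$ form a cycle, and $g\cdot(h\cdot X)=h\cdot(g\cdot X)$. If a locally finite sum $\sum_i h_{i1}\cdots h_{ij}$ of products of PL functions vanishes as a function, then $\sum_i h_{i1}\cdot(\cdots(h_{ij}\cdot X))=0$.
\end{lem}

\begin{proof}
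Let $\rho$ be a face of codimension two of $\sigma$. Orthogonally to $\rho$, the simplex $\sigma$ is a plane sector, with unit edge vectors $u_1,u_2$ and inner normals $n_1,n_2$. Its contribution to $g\cdot(h\cdot X)$ at $\rho$ is $X(\sigma)$ times the value of $u_1\otimes n_1+u_2\otimes n_2$ on $(\nabla g,\nabla h)$. This tensor is symmetric, since $u_1\wedge n_1=-u_2\wedge n_2$. Commutativity follows. Taking $g$ affine shows that $h\cdot X$ is a cycle.

Let $x_v$ be the PL function equal to $1$ at the vertex $v$ and to $0$ at all other vertices. Expanding every factor in the $x_v$ turns the sum into a homogeneous polynomial of degree $j$. The monomials whose vertices span a simplex are linearly independent functions, so they do not occur. By induction on $i$, the cycle $x_{v_1}\cdots x_{v_i}\cdot X$ is supported on the simplices containing all of $v_1,\dots,v_i$. Hence the remaining monomials act as zero.
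\end{proof}

A {\em spline of degree $j$} is a locally finite sum of products of $j$ PL functions. By the lemma, such a spline $H$ defines a $(d-j)$-cycle $[H]=H\cdot\one_{\R^d}$. We write $H\equiv H'$ when $[H]=[H']$. Three rules follow from (\ref{eq:prod}).
\begin{itemize}
\item[(R1)] A product with an affine factor is $\equiv0$.
\item[(R2)] If a PL function $f$ vanishes on the support of $[H]$, then $fH\equiv0$.
\item[(R3)] If independent affine functions $z_1,\dots,z_n$ cut out a flat $F$, then $[z_{1+}\cdots z_{n+}]$ is a positive multiple of $\one_F$.
\end{itemize}

\begin{definition}
A {\em lifting} is a PL function $h:\R^d\to\R$. The stress {\em induced} by $h$ is $[h^{d-1}]/(d-1)!$.
\end{definition}

\noindent
{\bf Comment.} Formula (\ref{eq:prod}) is the recursion which computes a volume from the volumes and support numbers of the facets. Thus the weight of $[h^j]/j!$ on a simplex of codimension $j$ is the signed volume of its reciprocal cell, as in \cite{ERR}. In particular, $[h^2]/2$ records the signed areas of the polygons formed by the gradients of $h$. For $d=2$ we recover the rule of \cite{BS}, with positive stress on valleys.

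We use Maxwell's theorem in the following form: {\em a finite stress contained in a plane $\Pi$ equals $\beta\cdot\one_\Pi$ for a compactly supported PL function $\beta$ on $\Pi$.} This follows from \cite[Proposition 2]{BS}, applied to a triangulation of $\Pi$ containing the stress, after subtracting the affine function on the unbounded face.

\section{Periodic stresses and planar stresses}\label{sec:periodic}

\paragraph{Periodic frameworks.}
In a periodic framework $(G,\Gamma,p,\pi)$ in $\R^d$, the group $\Gamma\cong\Z^d$ acts freely on the graph $G$ with finitely many vertex and edge orbits. The placement $p$ is equivariant for an isomorphism $\pi$ of $\Gamma$ onto a lattice $\Lambda$ of translations. A function is {\em periodic} if it is $\Lambda$-invariant.

Write the vector of an edge representative as $e=x_j-x_i+\lambda_e$, where $x_i,x_j$ are vertex representatives and $\lambda_e\in\Lambda$. A $\Gamma$-invariant equilibrium stress is {\em periodic} if $\sum s_e\,\lambda_e\otimes e=0$, the sum being over edge orbits \cite{BS10,BS}. Equilibrium gives $\sum s_e(x_j-x_i)\otimes e=0$, so the condition is
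\begin{equation}\label{eq:per}
\sum s_e\, e\otimes e=0 .
\end{equation}
In this form it depends only on the $1$-cycle. The {\em periodization} of a compactly supported function or cycle is the sum of its $\Lambda$-translates.

\begin{lem}\label{lem:periodize}
An invariant equilibrium stress is periodic if and only if it is the periodization of a finite equilibrium stress.
\end{lem}

\begin{proof}
A finite equilibrium stress satisfies $\sum s_e\,e\otimes e=0$, so its periodization satisfies (\ref{eq:per}).

Conversely, let $s$ be periodic and let $P$ be the set of placed vertices. Regard $s$ as an invariant weighting of the complete graph on $P$, supported on finitely many orbits. A linear functional on such weightings is an invariant function $A$ on pairs of points of $P$. It suffices to prove that $A(s)=0$ whenever $A$ annihilates the periodizations of all finite equilibrium stresses on $P$.

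On finite weightings, such an $A$ factors through the map giving the resultant forces at the vertices. Hence $A(a,b)=(a-b)\cdot(w_a-w_b)$ for some $w:P\to\R^d$. By invariance, $a\mapsto w_{a+\gamma}-w_a$ is an infinitesimal motion of the complete graph on $P$, for each $\gamma\in\Lambda$. So it equals $S_\gamma a+t_\gamma$, with $S_\gamma$ skew-symmetric.

Taking a second difference gives $S_\gamma\gamma'=S_{\gamma'}\gamma$. Thus $S_\gamma\gamma'\cdot\gamma''$ is symmetric in its first two arguments and skew in its last two, and must vanish. It follows that $w$ is the sum of a linear map and a periodic map. The linear map contributes zero to $A(s)$ by (\ref{eq:per}), and the periodic map contributes zero by equilibrium.
\end{proof}

\paragraph{Dependencies.}
Let $\delta_a$ be the unit mass at $a$. A {\em dependency} is a finite sum $\lambda=\sum\lambda_a\delta_a$ with $\sum\lambda_a=0$ and $\sum\lambda_aa=0$. A {\em triple} is a nonzero dependency supported on three collinear points.

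Let $\lambda*\mu$ consist of a bar $ab$ with coefficient $\lambda_a\mu_b$ for each ordered pair $a\ne b$. This is symmetric and bilinear. For dependencies it is an equilibrium stress, familiar from bipartite frameworks \cite{BR}. It is the zero cycle when $\lambda$ and $\mu$ lie on one line.

Fix an affine frame $r_0,\dots,r_d$ and put $\alpha_a=\delta_a-\sum_i\theta_i(a)\delta_{r_i}$, where the $\theta_i$ are the barycentric coordinates. Project $a$ from $r_d$ to the flat of $r_0,\dots,r_{d-1}$, project the result from $r_{d-1}$, and continue down to the line $r_0r_1$. For a generic frame, this writes $\alpha_a$ as a sum of $d$ triples.

A finite stress $t$ has a symmetric matrix $\Omega$, with off-diagonal entries $t_{ab}$ and zero row sums. Its rows are dependencies. If $\alpha'_b$ refers to a second frame, then $\Omega=\sum\Omega_{ab}\,\alpha_a\otimes\alpha'_b$, and therefore
\begin{equation}\label{eq:frames}
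2t=\sum_{a,b}\Omega_{ab}\;\alpha_a*\alpha'_b .
\end{equation}

De Guzm\'an and Orden \cite{GO} decompose stresses into atoms on $d+2$ points. With subdivision of bars allowed, one can go further. Call a stress {\em planar} if it is finite and lies in a plane.

\begin{lem}\label{lem:planar}
Every finite equilibrium stress is a sum of planar stresses of arbitrarily small diameter.
\end{lem}

\begin{proof}
We first show that $T*T'$ is a sum of planar stresses for any triples $T,T'$. For $v=(m,x)\in\R\times\R^d$ with $m\ne0$, put $\delta(v)=m\,\delta_{x/m}$ and
$$\tau(v,w)=\delta(v)+\delta(w)-\delta(v+w).$$
Write $T=\tau(v_1,v_2)$ and $T'=\tau(v_3,v_4)$. Two of the three masses of a triple have different absolute values. Choosing these, and rescaling $T'$, we may assume that every nonempty signed sum of distinct $v_i$ has nonzero first coordinate.

Let $c(v_1,v_2,v_3,v_4)$ be the class of $\tau(v_1,v_2)*\tau(v_3,v_4)$ modulo sums of planar stresses. Consider
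$$\lambda=\sum_i\delta(v_i)-\delta\Big(\sum_i v_i\Big)=\tau(v_1,v_2)+\tau(v_3,v_4)+\tau(v_1+v_2,v_3+v_4).$$
The line of the last term meets the lines of the other two. Hence $\lambda*\lambda$ has class $2c$, and $c$ is symmetric in its four arguments.

Negating $v_1$ and $v_2$ changes the sign of $c$. By symmetry, so does negating any two arguments. Negating the pairs $12$, $23$ and $13$ in turn restores all arguments, so $c=-c$ and $c=0$.

By (\ref{eq:frames}), every finite stress is a sum of planar ones. Each of these is $\beta\cdot\one_\Pi$. Expanding $\beta$ in the functions $x_v$ of a fine triangulation of $\Pi$ gives pieces of small diameter.
\end{proof}

\begin{prop}\label{prop:spline}
A stress is periodic if and only if it equals $[H]$, where $H$ is a finite sum of products of $d-1$ periodic PL functions.
\end{prop}

\begin{proof}
A periodic PL function $f_1$ is the periodization of a compactly supported PL function $f$. Then $[f_1\cdots f_{d-1}]$ is the periodization of the finite stress $[ff_2\cdots f_{d-1}]$, so it is periodic.

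Conversely, by Lemmas~\ref{lem:periodize} and \ref{lem:planar}, we need only treat the periodization of a small planar stress $\beta\cdot\one_\Pi$. Extend $\beta$ to a PL function on $\R^d$ with small support. By (R3), the stress is a multiple of $[\beta z_{1+}\cdots z_{d-2,+}]$. Alter the functions $z_{i+}$ outside $\supp\beta$, so that all factors are supported in a ball disjoint from its translates. Now periodize each factor.
\end{proof}

\section{Square roots and spatial frameworks}\label{sec:roots}

The next result holds in every dimension. For $d=3$ it produces the required lifting.

\begin{theorem}\label{thm:sqrt}
For every periodic spline $Q$ of degree two on $\R^d$ there is a periodic lifting $h$ with $h^2\equiv Q$.
\end{theorem}

We construct $h$ one simplex at a time, by induction through links. This requires a homogeneous version of the problem.

\paragraph{Roots and folds.}
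Let $\Sigma$ be a simplicial fan in a vector space $W$, and let $Q$ be continuous and a quadratic form on each cone. A {\em root} of $Q$ is a pair $(h,u)$ of positively homogeneous PL maps, with values in $\R$ and $W^*$, such that
\begin{equation}\label{eq:root}
h(x)^2-2\langle u(x),x\rangle=Q(x).
\end{equation}
A root {\em near} a subfan $Z$ is one defined on a conical neighborhood of $Z\setminus\{0\}$. For $a\in W^*$, the {\em fold} along $a$ is the operation
$$(h,u)\longmapsto\big(h+2(a-h)_+,\ u+2(a-h)_+\,a\big).$$
It preserves (\ref{eq:root}). A {\em folding} is a finite composition of folds.

\begin{lem}\label{lem:extend}
(A) Let $\tau\neq 0$ be a cone such that finitely many cones of $\Sigma$ cover a neighborhood of $\tau\setminus\{0\}$. For any root $R$ near $\partial\tau$, there are a folding $\Phi$ and a root near $\tau$ which agrees with $\Phi R$ near $\partial\tau$.

(B) Let $\Sigma$ be finite and complete. For any root $R$ near a subfan $Z$, there are a folding $\Phi$ and a root on $W$ which agrees with $\Phi R$ near $Z$.
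\end{lem}

\begin{proof}
Statement (A) implies (B) in the same dimension: add cones in order of increasing dimension, and apply each folding to everything constructed so far. Statement (B) is trivial for $W=0$. It remains to deduce (A) from (B) in one dimension less.

\medskip\noindent{\em Step 1: conical roots.}
Choose $o$ in the relative interior of $\tau$, and $\theta\in W^*$ positive on $\tau\setminus\{0\}$ with $\theta(o)=1$. We work in the hyperplane $\theta=1$, where $\tau$ is a simplex. Its points are $x=o+y$ with $y\in W_1=\ker\theta$. Let $E\subset W_1$ be the direction space of $\tau$. On the star of $\tau$,
$$Q(o+y)=Q(o)+2B(y)+Q_1(y).$$
Here $B$ and $Q_1$ are continuous, and respectively linear and quadratic on the cones of a complete simplicial fan in $W_1$. We take this fan to have $E$ as a subfan.

For $h_0\in\R$, put $u_0=\frac12(h_0^2-Q(o))\theta$. Consider pairs
\begin{equation}\label{eq:cone}
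\big(h_0+h_1(y),\ u_0+u_1(y)\big)
\end{equation}
with $h_1,u_1$ homogeneous. Comparing degrees in (\ref{eq:root}), such a pair is a root of $Q$ exactly when $(h_1,u_1|_{W_1})$ is a root of $Q_1$ and
\begin{equation}\label{eq:link}
\langle u_1(y),o\rangle=h_0h_1(y)-B(y).
\end{equation}
Thus every root of $Q_1$ determines a unique conical root (\ref{eq:cone}). Folding the former along $a_1\in W_1^*$ amounts to folding the latter along the extension $a$ of $a_1$ with $a(o)=h_0$.

If $\tau$ is a point, (B) supplies a root of $Q_1$ on $W_1$ and we are done. Assume from now on that $E\neq0$.

\medskip\noindent{\em Step 2: preparing the collar.}
Put $\tau_t=o+t(\tau-o)$. Choose $0<t_1<t_2<1$ so that $R=(h,u)$ is defined near the closed collar between $\partial\tau_{t_1}$ and $\partial\tau$. Define
$$D(x)=h_0h(x)-\tfrac12h_0^2-\langle u(x),o\rangle-\tfrac12Q(o)-B(y).$$
The equation $D(x)=0$ is (\ref{eq:link}) for $h_1=h-h_0$ and $u_1=u-u_0$. Take $h_0$ so large that $D<0$ on $\partial\tau_{t_1}$.

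For a facet of $\tau_{t_2}$, choose $\ell\in W^*$ positive on that facet and negative on $\tau_{t_1}$. Fold along $a=K\ell$ with $K$ large. Nothing changes near $\partial\tau_{t_1}$. In general $D$ increases by
$$2(a-h)_+\,(h_0-a(o))\ge0,$$
and on the chosen facet this increase tends uniformly to infinity with $K$. After treating the facets in turn, we have $D<0$ on $\partial\tau_{t_1}$ and $D>0$ on $\partial\tau_{t_2}$. Finally, change $h_0$ slightly so that no affine piece of $h$ extends to take the value $h_0$ at $o$.

\medskip\noindent{\em Step 3: coning.}
Consider a cell, inside one simplex of the star, on which $h,u,B$ are affine. Let $h_*,u_*$ be the values at $o$ of the affine extensions of $h,u$. The polynomial identity (\ref{eq:root}) gives $h_*^2-2\langle u_*,o\rangle=Q(o)$. So the affine extension of $D$ has the value
$$-\tfrac12(h_*-h_0)^2<0$$
at $o$. Consequently $D(o+ty)/t$ is strictly increasing in $t$.

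Each ray from $o$ with direction sufficiently close to $E$ therefore has exactly one zero of $D$ in the shell near $\tau_{t_2}\setminus\tau_{t_1}$. This zero varies continuously with the ray, and the zeros form polytopes in hyperplanes avoiding $o$. Keep the root beyond the zero. Between $o$ and the zero, interpolate linearly from $(h_0,u_0)$. The result is PL, and it is a root by Step 1. It is defined near $\tau\setminus\{o\}$, and close to $o$ it is the conical root of a root of $Q_1$ near $E$.

\medskip\noindent{\em Step 4: filling the apex.}
Apply (B) to this root of $Q_1$, and apply the corresponding folds to the root of $Q$. The conical root of the extension fills a neighborhood of $o$, and it agrees with the folded root along $\tau$. This proves (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Use coordinates with $\Lambda=\Z^d$, and identify $\R^d$ with $\{1\}\times\R^d\subset W$. A root is then a pair of PL maps $(h,w)$, with $w$ valued in $\R^d$, such that $h^2-Q-2\,w\cdot x$ is PL. By (R1), a root on all of $\R^d$ satisfies $h^2\equiv Q$. Call a root on an invariant set {\em periodic} if $h$ is periodic and, for each $\gamma\in\Lambda$, the increment $w(x+\gamma)-w(x)$ is constant.

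Two operations preserve roots. The {\em shift} by an affine function $a$ gives
$$(h-a,\ w-h\nabla a+\tfrac12a\nabla a).$$
Composition with a PL function $\psi:\R\to\R$ of slopes $\pm1$ gives $(\psi\circ h,w)$. The fold along $a$ is the shift by $a$, followed by the absolute value, followed by the shift by $-a$. Two shifts compose to the shift by the sum, up to an infinitesimal rigid motion added to $w$. Adding such a motion preserves periodic roots, so we may ignore it.

We claim that, on an open cube of side $2/3$, any folding of a bounded periodic root agrees with an operation whose result is again periodic. We may center the cube at the origin. Absolute values and constant shifts preserve periodicity, so it suffices to treat the shift by $cx_i$ with $c\ne0$. Take $K$ of large absolute value and of sign opposite to $c$. There is a function $\psi$ with slopes $\pm1$ such that
$$\psi(t)=t\ \text{ for }|t|\le\tfrac25|K|,\qquad \psi(t+K)=\psi(t)+K+c .$$
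Two shifts and $\psi$ transform $h$ into
$$\psi(h+Kx_i)-(K+c)x_i .$$
This function is periodic, and it equals $h-cx_i$ for $|x_i|\le1/3$. All intermediate functions have constant increments under $\Lambda$, so the new $w$ does too. The claim follows.

Choose a periodic triangulation on whose simplices $Q$ is polynomial, with each simplex contained in an open cube of side $2/3$. Suppose a periodic root is given near an invariant subcomplex which contains $\partial\tau$ but not $\tau$. Apply Lemma~\ref{lem:extend}(A) to the cone over $\tau$, and replace its folding by the periodic operation just constructed. The root now extends near $\tau$. Translate this extension to the simplices $\tau+\gamma$, using the constant increments of $w$. Starting from the empty subcomplex, we exhaust the simplex orbits in finitely many steps.
\end{proof}

\section{Liftings in dimension five and higher}\label{sec:high}

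If liftings $h_i$ are nonzero on pairwise disjoint sets, then $(\sum h_i)^{d-1}=\sum h_i^{d-1}$, so their stresses add. We construct such liftings from functions on three-dimensional flats which vanish wherever their own stress is supported.

\paragraph{Stars.}
Let $N$ be a positively homogeneous PL function on a plane with origin $c$. For $v\ne0$, let $\kappa_N(v)$ be the jump of the normal derivative of $N$ across the ray of $v$, divided by $|v|$. Summing over one vector on each ray, we have $\sum\kappa_N(v)v=0$. The signed area of the polygon of gradients is
$$\area(N)=\tfrac12\sum\kappa_N(v)N(v).$$
Call $N$ {\em null} if it is positive away from $c$ and $\area(N)=0$. Its {\em star} is the polygon $S_N=\{N\le1\}$. The vertices of the star carry the dependency
$$\lambda_N=\sum\kappa_N(v)N(v)\,\delta_{v/N(v)} .$$

\begin{lem}\label{lem:star}
Let $T$ be a triple and $c$ a point off its line. In their plane, let $U$ be a closed convex set whose interior contains $c$ and the open segment spanned by $T$. Then $T$ is a linear combination of dependencies $\lambda_N$, for null functions $N$ with origin $c$ and $S_N\subset U$.
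\end{lem}

\begin{proof}
Let $a_1,a_2,a_3$ be the points of $T$, in order. Let $N_0$ have as its star a triangle in $U$, with side $a_1a_3$ and with $c$ in its interior.

There are nonnegative homogeneous PL functions $b^+,b^-$, vanishing on the angle $a_1ca_3$, with $\area(b^+)>0>\area(b^-)$. For $b^+$ take $\max(0,-y_1,-y_2)$ in the basis $a_1,a_3$. For $b^-$ take a function supported on a narrow angle, with a single interior crease. As $M\ge0$ varies, the areas of $N_0+Mb^\pm$ take every real value. So we can prescribe the area of a positive function $N$ which equals $N_0$ on the angle $a_1ca_3$ and has $S_N\subset U$.

Choose a point $m$ between $a_2$ and $a_3$, and let $j\in\{1,2\}$. Let $b_j$ vanish outside the angle $a_jca_3$, equal $1$ at $m$, and be linear on the two parts into which $m$ divides this angle. The numbers $\kappa_{b_j}$ at $a_j,m,a_3$ form a triple $T_j$. Let $k_j<0$ be its mass at $m$.

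Fix a small $\varepsilon>0$ and choose $N$ as above with $\area(N)=-\frac12\varepsilon^2k_j$. Since $N$ is linear on the support of $b_j$,
$$\area(N\pm\varepsilon b_j)=\area(N)+\tfrac12\varepsilon^2k_j=0 .$$
Both functions are null, and both stars lie in $U$. From the definition of $\lambda_N$,
$$\frac{\lambda_{N+\varepsilon b_j}-\lambda_{N-\varepsilon b_j}}{\varepsilon k_j}
=\frac{2T_j}{k_j}+(1+\varepsilon)\,\delta_{m/(1+\varepsilon)}+(1-\varepsilon)\,\delta_{m/(1-\varepsilon)}-2\delta_m .$$
Subtracting the equations for $j=1$ and $j=2$ leaves $2(T_1/k_1-T_2/k_2)$, which is a nonzero multiple of $T$.
\end{proof}

\paragraph{Pyramids.}
Let $F$ be a three-dimensional flat with affine coordinates $(y,z)\in\R^2\times\R$. Let $N(y)$ be null, with its star drawn in the plane $z=0$. The line $y=0$ is called the {\em axis}. For $0<\alpha<\beta$, we call
\begin{equation}\label{eq:pyr}
g=\min\big(1-N(y)-\alpha z,\ N(y)-1+\beta z\big)_+
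\end{equation}
a {\em pyramid}, and we call $g^2\cdot\one_F$ its stress. The support of $g$ lies in the convex hull of $S_N$ and the point $v_\alpha=(0,1/\alpha)$.

\begin{lem}\label{lem:pyr}
Let $T'$ be a triple on the axis, in $z>0$. Then $\lambda_N*T'$ is a linear combination of the stresses of two pyramids supported in $\conv(S_N\cup\supp T')$.
\end{lem}

\begin{proof}
We compute cycles in $F$. Under an affine change of coordinates, vector areas of gradient polygons transform like edge vectors, up to a common factor. So we may take $(y,z)$ orthonormal. Put $f=1-N$. Checking each region gives
$$g^2=(f-\alpha z_+)_+^2-(f-\beta z_+)_+^2-2(\beta-\alpha)\,z_+\big(f-\tfrac{\alpha+\beta}2z_+\big)_+ .$$
Let $E_\alpha=[(f-\alpha z_+)_+^2]$ and $G_\alpha=E_\alpha+2\alpha[z_+f_+]$. By (R2), the stress of $g$ is $G_\alpha-G_\beta$.

The part of $E_\alpha$ in $z<0$ does not depend on $\alpha$. Its part in $z=0$ is an affine function of $\alpha$, because every gradient has the form $(\xi,0)$ or $(\xi,-\alpha)$ with $\xi$ independent of $\alpha$.

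In $z>0$ the axis has weight $2\area(N)=0$. The other edges join $v_\alpha$ to the vertices $p$ of $S_N$. Let $\xi,\xi'$ be the consecutive gradients of $N$ at $p$. The gradient polygon of the edge has vertices $0$, $-(\xi,\alpha)$, $-(\xi',\alpha)$, and
$$(\xi,\alpha)\times(\xi',\alpha)=\alpha\,\kappa_N(p)\,(v_\alpha-p).$$
As $N(p)=1$, the part of $E_\alpha$ in $z>0$ is $\alpha\,\lambda_N*\delta_{v_\alpha}$, up to a fixed sign.

Write $T'=\sum_{i=1}^3c_i\alpha_i\,\delta_{v_{\alpha_i}}$. The dependency conditions say that $\sum c_i\alpha_i=\sum c_i=0$. Hence $\sum c_iG_{\alpha_i}=\pm\lambda_N*T'$. Since $\sum c_i=0$, the left side is a combination of $G_{\alpha_1}-G_{\alpha_2}$ and $G_{\alpha_2}-G_{\alpha_3}$.
\end{proof}

\begin{lem}\label{lem:generate}
Let $t$ be a planar stress in a plane $\Pi$. There is a finite set $P\subset\Pi$, as close to $\supp t$ as desired, with the following property. For any three-dimensional flat $F\supset\Pi$ and any closed ball $B\subset F\setminus\Pi$, the stress $t$ is a linear combination of stresses of pyramids in $F$. Each pyramid is supported in $\conv(\{a,b\}\cup B)$ for some $a,b\in P$.
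\end{lem}

\begin{proof}
We first make the diagonal of the matrix $\Omega$ of $t$ vanish. At a vertex $a$, take two short triples $T,T'$ on one line of $\Pi$ which have only the point $a$ in common. Adding a multiple of $T\otimes T'+T'\otimes T$ cancels $\Omega_{aa}$. It changes neither the cycle nor any other diagonal entry. Let $P$ be the resulting set of points.

Apply (\ref{eq:frames}) in $F$, with frames in the interior of $B$. Take the plane $r_0r_1r_2$ parallel to $\Pi$ and very close to $r_3$. Take the line $r_0r_1$ in a generic direction and very close to $r_2$. Then the three triples making up $\alpha_a$ have all their points in the interior of $B$, except for $a$ itself.

This property survives small perturbations, so we may take both frames generic. For $a\ne b$, the lines used for $\alpha_a$ avoid $b$. Each line used for $\alpha'_b$ is a generic line, or a generic line through $b$. Thus the lines of the first kind are skew to those of the second. It follows that $t$ is a combination of stresses $T*T'$ with skew lines, where $T$ lies in $\{a\}\cup\operatorname{int}B$ and $T'$ lies in $\{b\}\cup\operatorname{int}B$.

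Choose $c\in\operatorname{int}B$ on the line of $T'$, outside the segment spanned by $T'$. Apply Lemma~\ref{lem:star} in the plane of $T$ and $c$, with $U$ the section of $\conv(\{a\}\cup B)$ by that plane. Then apply Lemma~\ref{lem:pyr} to each resulting $\lambda_N*T'$, using the line of $T'$ as the axis.
\end{proof}

\paragraph{From pyramids to liftings.}
Let $F\subset\R^d$ and put $n=d-3$. Suppose that the points $q_1,\dots,q_n$, together with $F$, affinely span $\R^d$. Let $z_i$ be the affine function which vanishes on $F$ and satisfies $z_i(q_j)=\delta_{ij}$.

\begin{lem}\label{lem:susp}
Let $d\ge5$ and let $g$ be a pyramid in $F$. Every real multiple of the stress of $g$ is induced by a lifting which is supported in $\conv(\supp g\cup\{q_1,\dots,q_n\})$ and is nonzero only where all $z_i$ are positive.
\end{lem}

\begin{proof}
Extend the affine functions $1,y,z$ from $F$ to $\R^d$ so that they vanish at every $q_i$. The constant $1$ becomes $A=1-\sum z_i$. Formula (\ref{eq:pyr}), with $A$ in place of $1$, extends $g$ to $\R^d$. On the open set $\{g>0\}$,
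$$g=\tfrac{\beta-\alpha}2z-\big|N(y)-A+\tfrac{\alpha+\beta}2z\big| .$$
There, (R1) gives $g^2\equiv N(y)^2$, and $N(y)^2\equiv0$ because $N$ is null. So $[g^2]$ is supported in $\{g=0\}$. By (R2),
\begin{equation}\label{eq:tight}
g^2f\equiv0\quad\text{for every PL function $f$ vanishing on }\{g=0\}.
\end{equation}

For $\kappa\ge0$, put
$$b_0=g,\qquad b_i=z_i-\kappa g\quad(1\le i\le n),\qquad h=\min(b_0,\dots,b_n)_+ .$$
At a point where $h>0$, all $z_i$ and $g$ are positive, and (\ref{eq:pyr}) forces $A>0$. Such a point is $Ax'+\sum z_iq_i$ with $x'\in F$ and $g(x')>0$. This gives the assertions about the support.

Note that $g^2h\equiv0$ by (\ref{eq:tight}). By (R1), a factor $b_i$ with $i\ge1$ may be replaced by $-\kappa g$ in any product. The pointwise identity $h\prod_{i=0}^n(h-b_i)=0$ therefore gives
$$h^{n+2}\equiv(1-n\kappa)\,g\,h^{n+1}.$$

Next expand the pointwise identity $g\prod_{i=0}^n(h-b_{i+})=0$. Since $hb_{i+}=hb_i$, each term other than the two extreme ones is equivalent to a multiple of $g^2h$. Hence
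$$g\,h^{n+1}\equiv(-1)^ng^2\,b_{1+}\cdots b_{n+}\equiv(-1)^ng^2\,z_{1+}\cdots z_{n+},$$
where the last step uses (\ref{eq:tight}).

By (R3), $[h^{d-1}]$ is a positive multiple of $(-1)^n(1-n\kappa)\,g^2\cdot\one_F$. As $n\ge2$, the choices $\kappa=0$ and $\kappa=1$ give both signs. Scaling $h$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:high}
For $d\ge5$, every periodic stress is induced by a periodic lifting.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:periodize} and \ref{lem:planar}, the stress is the periodization of $t_1+\dots+t_m$, where each $t_j$ is planar, in a plane $\Pi_j$. We may assume that the sets $P_j$ of Lemma~\ref{lem:generate} have diameter less than the length of the shortest nonzero period. Let $X_j$ be the union of all segments between points of $P_j$.

\medskip\noindent{\em Disjoint cones.}
Choose generic points $o_1,\dots,o_m$, with $o_j\notin\Pi_j$. Let $\gamma\in\Lambda$, and suppose that $i\ne j$ or $\gamma\ne0$. We claim that
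\begin{equation}\label{eq:meet}
(1-r)x+r\,o_i=(1-r')x'+r'o_j+\gamma,\qquad x\in X_i,\quad x'\in X_j,\quad r,r'\in[0,1],
\end{equation}
forces $r=r'=0$.

If $i\neq j$ and $r>0$, the equation confines $o_i$ to a set described by the four parameters $x,x',r,r'$. This set has measure zero, since $d\ge5$. The case $r'>0$ is symmetric, and the same count applies when $i=j$ and $r\ne r'$. If $i=j$ and $r=r'$, then $\gamma=(1-r)(x-x')$, which contradicts the bound on the diameter. The claim follows.

On a product of two triangles of these cones, $r+r'$ is affine and the $\ell^1$-distance between the two sides of (\ref{eq:meet}) is PL. The distance vanishes only where $r+r'=0$. Checking the vertices of its linearity cells, we see that it is at least a positive constant times $r+r'$. Only finitely many $\gamma$ are relevant. Let $B_j$ be the closed ball of radius $\varepsilon$ about $o_j$. For small $\varepsilon$, the sets
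$$C_j=\{(1-r)x+rq:\ x\in X_j,\ q\in B_j,\ 0<r\le1\}$$
and all their $\Lambda$-translates are therefore pairwise disjoint.

\medskip\noindent{\em Disjoint liftings.}
Let $F_j$ be the flat spanned by $\Pi_j$ and $o_j$. Lemma~\ref{lem:generate}, applied with the ball $B_j\cap F_j$, expresses $t_j$ through finitely many pyramids in $F_j$. The normal space of $F_j$ has dimension $n\ge2$. So we can assign to these pyramids pairwise disjoint open simplicial cones in that space. For each pyramid, choose $q_1,\dots,q_n\in B_j$ so that the vectors $q_i-o_j$ generate its cone.

The liftings given by Lemma~\ref{lem:susp} are then nonzero on pairwise disjoint subsets of $C_j$. Their sum $h_j$ induces $t_j$. Since the translates of the $C_j$ are disjoint, the periodization of $h_1+\dots+h_m$ induces the given stress.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
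In every dimension, a stress induced by a periodic lifting is periodic by Proposition~\ref{prop:spline}. So is a finite sum of such stresses. Conversely, let $s$ be periodic, and write $s=[H]$ as in that proposition.

For $d=2$, the function $H$ is a periodic lifting inducing $s$. Its creases are the support of $s$, so it is affine on the faces. The difference of two such liftings is affine and periodic, hence constant.

For $d=3$, apply Theorem~\ref{thm:sqrt} to $Q=2H$. For $d\ge5$, apply Proposition~\ref{prop:high}.

For $d=4$, polarization writes each product of three periodic PL functions as a linear combination of cubes of periodic PL functions. The real coefficients can be absorbed into the cubes. Thus $s$ is a finite sum of induced stresses.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For $d\ge5$, follow the proof of Proposition~\ref{prop:high} with $\gamma=0$ only, and omit the periodization.

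For $d=3$, Lemma~\ref{lem:planar} and (R3) write the stress as $[Q]/2$, where $Q$ is a compactly supported spline of degree two. Homogenize $Q$ on the upper half-space of $\R\times\R^3$, and extend it by zero. It is quadratic on the cones of a finite complete simplicial fan. Lemma~\ref{lem:extend}(B), with $Z=\{0\}$, gives a root. Its restriction to $\{1\}\times\R^3$ satisfies $h^2\equiv Q$.
\end{proof}

\noindent
{\bf Comment.} Two features of the planar theorem cannot persist in space.

First, auxiliary edges are necessary. Triangulate the cubic lattice in the standard way, with six tetrahedra in each cube, and take a period lattice with $n$ vertex orbits. There are $7n$ edge orbits. The rigidity matrix has $3n+9$ columns and a kernel of dimension at least $6$, so the periodic stresses form a space of dimension at least $4n-3$. Periodic liftings which are affine on the tetrahedra depend on only $n-1$ parameters modulo constants. They cannot induce all these stresses.

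Second, the lifting is not unique. In $\R^3$, the functions $h$ and $|h-c|$ induce the same stress for every constant $c$.

\medskip\noindent
{\bf The remaining case.} Neither construction gives a single lifting in $\R^4$. Theorem~\ref{thm:sqrt} prescribes $[h^2]$, whereas the stress is then a multiple of $[h^3]$. Proposition~\ref{prop:high} uses $d\ge5$ to separate cones over graphs, and again to separate pyramids lying in a common flat. Whether part (a) of the Main Theorem holds for $d=4$ remains open.

\end{document}
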